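\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\rM}{\mathcal{M}_{\mathrm{rq}}}
\newcommand{\Div}{\mathrm{Div}^{\dagger}_{\mathrm{rq}}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
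\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[$p$-adic Borcherds products via neighbouring lattices]
{$p$-adic Borcherds products \\ via neighbouring lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic Borcherds lift of Darmon, Gehrmann and Lipnowski, which produces rigid meromorphic cocycles for orthogonal groups, is derived from two identities between neighbouring lattices. The first replaces the Hecke theory of vector-valued modular forms. The second, combined with an eigenvalue count over a finite field, replaces the automorphic description of the cohomology of $p$-arithmetic groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Consider a non-degenerate quadratic space $(V,q)$ over $\Q$ of dimension $n\geq 3$ and real signature $(r,s)$, with bilinear form $\langle v,w\rangle=q(v+w)-q(v)-q(w)$. Choose an odd prime $p$ such that $V_p:=V\otimes\Q_p$ contains a self-dual $\Z_p$-lattice, and a $\Z[1/p]$-lattice $L\subseteq V$ with $q(L)\subseteq\Z[1/p]$. Let
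\[
\Gamma\subseteq\SO(L)
\]
be a $p$-arithmetic congruence subgroup which has trivial real spinor norm and acts trivially on $\D_L:=L^{\#}/L$.

\medskip
To these data Darmon, Gehrmann and Lipnowski \cite{DGL} attach a rigid analytic space $X_p$, a group $\rM^\times$ of meromorphic functions on it, and \emph{Kudla--Millson divisors} $\sD_{m,\beta}$, which are divisor-valued cohomology classes of $\Gamma$ in degree $s$. Their main theorem is a $p$-adic version of Borcherds' lift, modelled on the work of Darmon and Vonk \cite{DV} in signature $(2,1)$. It applies when $s=0$, and for suitable $m$ when $s=1$. Each linear relation among the Fourier coefficients of the modular forms of weight $n/2$ and level $p$ yields an infinite product $\hat J$, defined up to $\Z_p^\times$, whose divisor is the corresponding combination of the $\sD_{m,\beta}$. If $V_p$ has Witt index at least two, a power of $\hat J$ lifts to a \emph{rigid meromorphic cocycle} in $H^s(\Gamma,\rM^\times)$.

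\medskip
The proof in \cite{DGL} has three steps. Convergence of the product is deduced from a level lowering theorem for the operator $U_{p^2}$, built on the Bruinier--Stein extension of the Weil representation \cite{BS}, and from a theorem of Funke and Millson \cite{FM} when $s=1$. A second limiting argument shows that the product is independent of an auxiliary lattice. Finally, the ambiguity by $\Z_p^\times$ is removed by proving that $H^{s+1}(\Gamma,\C)=0$. This uses the theorems of Blasius--Franke--Grunewald \cite{BFG} and Vogan--Zuckerman \cite{VZ}, or Margulis' normal subgroup theorem when $s=0$.

The present article proves the whole theorem without any of these tools. For $s=0$ its only global inputs are the modularity of definite theta series and the finiteness of class numbers. For $s=1$ it also uses Hecke's Eisenstein series of weight one, reduction theory and strong approximation. The hypothesis that $\SO_V$ be almost $\Q$-simple, imposed in \cite{DGL} when $n=4$, turns out to be unnecessary.

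\medskip
Chapter \ref{sec:lattices} establishes the two identities. As in \cite{DGL}, the factors of the product are sorted into groups of nearly proportional vectors, here called \emph{cells}. The first identity says that a cell, however far out it lies, is the difference $\Lambda_1\setminus\Lambda_2$ of two neighbouring self-dual lattices. The second expresses the dilate of such a difference by $p^{-1}$ as a union of others, by means of an operator $U$ on the edges of the neighbour graph.

\medskip
Chapter \ref{sec:divisors} recalls the Kudla--Millson divisors and shows that their multiplicities add up to zero on each cell. By the first identity, only theta series of level $1$ and $p$ are involved, so no level has to be lowered.

\medskip
Chapter \ref{sec:products} states and proves the main theorems. Every lattice containing a given self-dual one is compatible with its cells, so a single estimate gives both convergence and independence of choices. By the second identity, the constants that spoil the $\Gamma$-invariance satisfy a linear recurrence governed by $U$. The part of this recurrence that matters does not have $1$ as a characteristic root, and the constants can therefore be cancelled explicitly.

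\medskip
The products themselves, and the grouping of their factors, are due to \cite{DV} and \cite{DGL}. The lattices $\Lambda[w]$ below are Kneser's \cite{Kneser}, and the second identity is a variant of the count behind Eichler's commutation relation \cite{Eichler}. Passing from a spectral bound in a finite geometry to a global statement by an $L^2$-argument is the idea of Garland's method \cite{Garland}. Cancelling a class by a polynomial in a Hecke operator goes back to Manin and Drinfeld. Lifting obstructions have been studied by other methods in signature $(3,0)$ in \cite{BDGR}, in signature $(2,2)$ in \cite{Sprehe}, and for quaternary spaces in \cite{GS}.

\section{Lattices and symmetric spaces}\label{sec:lattices}

\subsection{Neighbouring lattices}
In this chapter a \emph{lattice} is a $\Z_p$-lattice in $V_p$. Two self-dual lattices are \emph{neighbours} if their intersection has index $p$ in both. Write $\cV$ for the set of self-dual lattices and $\cE$ for the set of ordered pairs of neighbours. These are the vertices and oriented edges of the \emph{neighbour graph}.

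\subsubsection{Cells}
Put $\Omega:=\{v\in V_p\mid q(v)\in\Z_p\}$. For $\Lambda\in\cV$ and $w\in\Omega$, let
\[
\Lambda^w:=\{x\in\Lambda\mid\langle x,w\rangle\in\Z_p\},\qquad \Lambda[w]:=\Z_pw+\Lambda^w.
\]
Suppose that $w$ has order $p^t>1$ modulo $\Lambda$. The set
\[
C(w):=\Omega\cap(\Z_p^\times w+\Lambda)
\]
is called a \emph{cell of $\Lambda$ of depth $t$}. The cells partition $\Omega\setminus\Lambda$, and there are finitely many of each depth. A lattice containing $\Lambda$ contains every cell that it meets.

\begin{lemma}[First identity]\label{lem:cell}
For $w\in\Omega\setminus\Lambda$, the lattices $\Lambda[w]$ and $\Lambda[pw]$ are self-dual neighbours, and
\[
C(w)=\Lambda[w]\setminus\Lambda[pw].
\]
\end{lemma}

\begin{proof}
The lattice $\Lambda^w$ is dual to $\Lambda+\Z_pw$, so it has index $p^t$ in $\Lambda$. It contains $p^tw$, so it also has index $p^t$ in $\Lambda[w]$. Thus $\Lambda[w]$ is an integral lattice with the same volume as $\Lambda$, and is self-dual. The same applies to $\Lambda[pw]$, which equals $\Lambda$ if $t=1$.

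The intersection $\Lambda[w]\cap\Lambda[pw]$ does not contain $w$. It contains $p\Z_pw+\Lambda^w$, which has index $p$ in $\Lambda[w]$, and is therefore equal to it. So the two lattices are neighbours, with difference $\Z_p^\times w+\Lambda^w$. This set is $C(w)$, because
\[
q(uw+x)\equiv u\langle w,x\rangle \pmod{\Z_p}\qquad\mbox{for all } u\in\Z_p^\times,\ x\in\Lambda. \qedhere
\]
\end{proof}

If $\Lambda'$ is a neighbour of $\Lambda$ and $w\in\Lambda'\setminus\Lambda$, then $\Lambda'=\Z_pw+(\Lambda\cap\Lambda')$ is contained in $\Lambda[w]$. Hence
\begin{equation}\label{eq:neighbour}
\Lambda'=\Lambda[w],\qquad \Lambda\cap\Lambda'=\Lambda^w,\qquad \Lambda'\setminus\Lambda=C(w).
\end{equation}
The neighbours of $\Lambda$ thus correspond to its cells of depth one. By Hensel's lemma these correspond in turn to the isotropic lines of $\Lambda/p\Lambda$, the line of $\Lambda[w]$ being spanned by $pw$. Two neighbours of $\Lambda$ are called \emph{opposite} if their lines are not orthogonal.

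\begin{lemma}[Second identity]\label{lem:shift}
For every edge $(\Lambda,\Lambda')$,
\[
\Omega\cap p^{-1}(\Lambda\setminus\Lambda')=\bigsqcup_{\Lambda''}\,(\Lambda''\setminus\Lambda),
\]
where $\Lambda''$ runs over the neighbours of $\Lambda$ that are opposite to $\Lambda'$.
\end{lemma}

\begin{proof}
By \eqref{eq:neighbour}, $\Lambda\setminus\Lambda'$ consists of the $x\in\Lambda$ whose reduction is not orthogonal to the line of $\Lambda'$. The left-hand side is therefore the union of the cells of depth one whose lines have this property.
\end{proof}

\subsubsection{The neighbour graph}
Fix a base point $\Lambda_0\in\cV$. An edge $(\Lambda,\Lambda')$ is said to be \emph{descending} if $\Lambda'\setminus\Lambda$ meets $\Lambda_0$. In that case $\Lambda'=\Lambda[w]$ with $w\in\Lambda_0$, and so $\Lambda'\cap\Lambda_0\supsetneq\Lambda\cap\Lambda_0$.

\begin{lemma}\label{lem:graph}
Every vertex is joined to $\Lambda_0$ by a descending path, and $\Gamma$ has finitely many orbits on $\cV$ and on $\cE$.
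\end{lemma}

\begin{proof}
If $\Lambda\neq\Lambda_0$, there is a $w\in\Lambda_0\setminus\Lambda$ with $pw\in\Lambda$. The edge $(\Lambda,\Lambda[w])$ is descending, and the first claim follows by induction on $[\Lambda_0:\Lambda\cap\Lambda_0]$.

The even $\Z$-lattices $L\cap\Lambda$ all have rank $n$ and determinant $\pm|\D_L|$, so they fall into finitely many isometry classes \cite[Chapter 9, Theorem 1.1]{Cassels}. An isometry from $L\cap\Lambda$ to $L\cap\Lambda'$ is an element of $\mathrm{O}(L)$ carrying $\Lambda$ to $\Lambda'$. Since $\Gamma$ has finite index in $\mathrm{O}(L)$, the second claim follows.
\end{proof}

\subsection{Operators on edges}
For a function $\phi$ on $\cE$ with values in an abelian group, define
\[
(R\phi)(\Lambda,\Lambda'):=\phi(\Lambda',\Lambda),\qquad
(A\phi)(\Lambda,\Lambda'):=\sum_{\Lambda''\text{ opposite to }\Lambda'}\phi(\Lambda,\Lambda''),
\]
and put $U:=AR$. These operators commute with $\Gamma$. They will be written additively even when $\phi$ takes values in a multiplicative group.

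On the edges leaving a given vertex, $A$ acts by a symmetric matrix. Its spectrum is classical (see \cite[Chapter 2]{BVM}), and the short computation is included.

\begin{lemma}\label{lem:spectrum}
If $n\geq5$, or if $n=4$ and $V_p$ is split, then this matrix has no eigenvalue in the interval $[-1,1)$.
\end{lemma}

\begin{proof}
Let $e,f$ be a hyperbolic pair in $\Lambda/p\Lambda$ with orthogonal complement $W$. The isotropic lines not orthogonal to $e$ are spanned by the $p^{n-2}$ vectors $f+u-q(u)e$ with $u\in W$. Exactly $p^{n-3}$ of them are orthogonal to any given isotropic line in $e^\perp$ other than that of $e$. The number orthogonal to $f$ is the number of zeros of $q$ on $W$, which is $p^{n-3}+\kappa$ with
\[
\kappa=\epsilon\,(p-1)\,p^{(n-4)/2}.
\]
Here $\epsilon=0$ for odd $n$, while for even $n$ one has $\epsilon=1$ if $V_p$ is split and $\epsilon=-1$ otherwise. It follows that all entries of the matrix $A^2+\kappa A-p^{n-3}$ are equal to $p^{n-2}-p^{n-3}$. So $A$ acts by $p^{n-2}$ on constants, and satisfies $A^2+\kappa A-p^{n-3}=0$ on their orthogonal complement. The roots of this equation are $\pm p^{(n-3)/2}$ for odd $n$, and $\epsilon p^{(n-4)/2}$ and $-\epsilon p^{(n-2)/2}$ for even $n$.
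\end{proof}

This information will be used through the following piece of linear algebra.

\begin{lemma}\label{lem:linear}
Let $R$ and $A$ be symmetric operators on a finite-dimensional Euclidean space $H$. Assume that $R^2=1$ and that $A$ has no eigenvalue in $[-1,1)$, and put $U=AR$. If $P$ is a polynomial with $(U-1)^dP(U)=0$ for some $d\geq0$, then
\[
(1-R)P(U)=0.
\]
\end{lemma}

\begin{proof}
Let $H_0$ be the space of vectors fixed by both $R$ and $A$. Both operators preserve $H_0^\perp$. Suppose that $Ux=x$ and put $y=Rx$. Then $Ay=x$ has the same length as $y$, which forces $Ay=y$. Hence $x=y$ and $x\in H_0$. So $U-1$ is invertible on $H_0^\perp$, and $P(U)$ vanishes there. On $H_0$, the operator $1-R$ vanishes.
\end{proof}

\subsection{The $p$-adic symmetric space}
The following definitions are those of \cite[\S1.3, \S2.3, \S3.1]{DGL}. Let $Q$ be the quadric of isotropic lines in $V$. The space $X_p\subseteq Q(\C_p)$ consists of the lines that are orthogonal to no point of $Q(\Q_p)$. Given $\Lambda\in\cV$, represent its points by primitive vectors $\xi$ of $\Lambda\otimes\mathcal{O}_{\C_p}$. The rigid structure on $X_p$ comes from its covering by the affinoids
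\[
X_{p,\Lambda}^{\leq l}:=\{\xi\ :\ |\langle\xi,w\rangle|\geq p^{-l}\mbox{ for all primitive isotropic } w\in\Lambda\},\qquad l\geq 0.
\]
The coverings attached to different $\Lambda$ are cofinal.

A vector $v\in V$ with $q(v)>0$ cuts out a divisor $\Delta_{v,p}$ on $X_p$ by the equation $\langle\xi,v\rangle=0$. Let $\Div(X_p)$ be the group of formal sums of such divisors in which only finitely many terms meet each affinoid. Let $\rM^\times$ be the group of non-zero meromorphic functions on $X_p$ that are defined over $\Q_p$ and have divisor in $\Div(X_p)$, with $(\gamma f)(\xi)=f(\gamma^{-1}\xi)$.

A sequence $f_k$ is said to \emph{converge} to $f$ in $\rM^\times$ if, on each affinoid, $f_k/f$ is analytic for large $k$ and tends uniformly to $1$. Limits are compatible with products and with the action of $\Gamma$.

\section{Kudla--Millson divisors and theta series}\label{sec:divisors}

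\subsection{Kudla--Millson divisors}\label{sec:KM}
Fix integers $\uc=(c_{m,\beta})$, almost all zero, indexed by the positive $m\in\Z_{(p)}$ and by $\beta\in\D_L$. They define a $\Gamma$-invariant function on $V$, supported in $\Omega$:
\[
a(v):=c_{q(v),\,v+L}\quad\mbox{if } v\in L^{\#}\mbox{ and } 0<q(v)\in\Z_{(p)},\qquad a(v):=0\quad\mbox{otherwise.}
\]
The class $\sD_{\uc}=\sum c_{m,\beta}\sD_{m,\beta}\in H^s(\Gamma,\Div(X_p))$ is needed in two cases, in which it has the following explicit description \cite[\S2.5, \S2.6]{DGL}.

\subsubsection{The definite case}
This is the case $s=0$, where $\sD_{\uc}=\sum_va(v)\Delta_{v,p}$.

\subsubsection{The hyperbolic case}
Here $s=1$ and the set $Q(\Q)$ of \emph{cusps} is non-empty. A number $m>0$ is \emph{compact} if no $v\in V$ with $q(v)=m$ is orthogonal to a cusp. It is assumed in this case that $c_{m,\beta}=0$ unless $m$ is compact.

Let $X_\infty$ be the hyperbolic space of negative lines in $V_\R$, and fix one component of the negative cone. It is preserved by $\Gamma$. Represent each $x\in X_\infty\cup Q(\Q)$ by a non-zero vector in the closure of this component, and put
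\[
\varepsilon_{x,y}(v):=\tfrac12\big(\sgn\langle v,x\rangle-\sgn\langle v,y\rangle\big),\qquad
D(x,y):=\sum_v\varepsilon_{x,y}(v)\,a(v)\,\Delta_{v,p}.
\]
Then $\sD_{\uc}$ is the class of the cocycle $\gamma\mapsto D(x,\gamma x)$, for any $x\in X_\infty$ orthogonal to no non-zero vector of $V$. The other component of the cone gives the opposite sign, which corresponds to a change of orientation.

For a $\Gamma$-module $B$, the module $\MS(B)$ of \emph{modular symbols} consists of the functions $\phi\colon Q(\Q)^2\to B$ with $\phi(\ell,\ell')+\phi(\ell',\ell'')=\phi(\ell,\ell'')$. The restriction of $D$ to pairs of cusps is the modular symbol denoted $\widetilde{\sD}_{\uc}$.

\subsection{Vector-valued modular forms}
Write $\ee(z)=e^{2\pi iz}$. The Weil representation $\rho_D$ of $\Mp_2(\Z)$ attached to a finite quadratic module $D$ is given on the standard generators by
\[
\rho_D(T)\mathbf{e}_\mu=\ee(q(\mu))\,\mathbf{e}_\mu,\qquad
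\rho_D(S)\mathbf{e}_\mu=\frac{\ee(-\mathrm{sign}(D)/8)}{\sqrt{|D|}}\sum_{\nu\in D}\ee(-\langle\mu,\nu\rangle)\,\mathbf{e}_\nu.
\]
Orthogonal sums correspond to tensor products. The weight $k$ action on $\C[D]$-valued functions is $(f|\gamma)(\tau)=\varphi(\tau)^{-2k}\rho_D(\gamma)^{-1}f(\gamma\tau)$, where $\varphi$ is the square root of the automorphy factor that is part of $\gamma$. Let $\sG_0(N)\subseteq\Mp_2(\Z)$ be the preimage of $\Gamma_0(N)$. Write $M_{k,D}(\sG_0(N))$ for the space of holomorphic $\sG_0(N)$-invariant functions that are holomorphic at the cusps, and $M_{k,D}$ when $N=1$.

The group $\D_L$ is a finite quadratic module through its identification with $\D_{L\cap\Lambda}$, for $\Lambda\in\cV$. For $f\in M_{k,\D_L}(\sG_0(p))$ with Fourier coefficients $a_f(m,\beta)$, put
\[
\uc(f):=\sum_{m,\beta}c_{m,\beta}\,a_f(m,\beta).
\]

Let $\mathbb{H}_N$ be the module $(\Z/N\Z)^2$ with the form $xy/N$, which has signature $0$. A partial Fourier transform turns its Weil representation into a permutation representation. This well-known fact takes the following form.

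\begin{lemma}\label{lem:fourier}
Let $f$ be a $\C[D\oplus\mathbb{H}_N]$-valued function with $\C[D]$-valued components $f_{x,y}$, and put $g_{x,z}=\sum_y\ee(yz/N)f_{x,y}$. Then $f$ is invariant under $\Mp_2(\Z)$ if and only if $g_{x,z}|\gamma=g_{(x,z)\gamma}$ for all $x,z$ and $\gamma$. In that case $f_{0,0}$ is invariant under $\sG_0(N)$.
\end{lemma}

\begin{proof}
Invariance under $T$ and $S$ means that
\[
f_{x,y}|T=\ee(xy/N)f_{x,y},\qquad f_{x,y}|S=\frac1N\sum_{x',y'}\ee\big(-(xy'+x'y)/N\big)f_{x',y'}.
\]
Multiplying by $\ee(yz/N)$ and summing over $y$ gives the equivalent conditions $g_{x,z}|T=g_{x,x+z}$ and $g_{x,z}|S=g_{z,-x}$. For the last claim, note that $Nf_{0,0}=\sum_zg_{0,z}$ and that $\Gamma_0(N)$ permutes the vectors $(0,z)$.
\end{proof}

\subsection{Theta series}
Put $\varepsilon=1$ in the definite case. In the hyperbolic case put $\varepsilon=\varepsilon_{\ell,\ell'}$ for two distinct cusps $\ell,\ell'$. The next statement is then contained in \cite{FM}, and has the following direct proof.

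\begin{proposition}\label{prop:theta}
For every even $\Z$-lattice $K\subseteq V$ there is a form $\vartheta_K\in M_{n/2,\D_K}$ whose coefficient of index $(m,\mu)$ is the finite sum
\[
\sum_{v\in\mu,\ q(v)=m}\varepsilon(v)
\]
for all $m>0$ in the definite case, and for all compact $m$ in the hyperbolic case.
\end{proposition}

\begin{proof}
In the definite case $\vartheta_K$ is the usual theta series \cite[Theorem 4.1]{Borcherds}.

In the hyperbolic case, represent $\ell$ and $\ell'$ by vectors $w,w'\in K$ and put $N=-\langle w,w'\rangle>0$. Let $K_1=\Z w+\Z w'$, so that $\D_{K_1}=\mathbb{H}_N$. The lattice $K_2=K\cap K_1^\perp$ is positive definite. A vector in the dual of $K_0:=K_1\oplus K_2$ has the form $v=(xw-yw')/N+u$ with $x,y\in\Z$ and $u\in K_2^{\#}$, and
\[
q(v)=xy/N+q(u),\qquad \varepsilon(v)=\tfrac12(\sgn x+\sgn y).
\]
If $q(v)$ is compact, then $xy\neq0$. Only vectors with $xy>0$ contribute, so the sums are finite.

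Hecke \cite[\S2]{Hecke} constructed holomorphic Eisenstein series $g_{x,z}$ of weight one, indexed by $(\Z/N\Z)^2$, which satisfy $g_{x,z}|\gamma=g_{(x,z)\gamma}$ for $\gamma\in\SL_2(\Z)$. Up to a common scalar, their expansions are
\[
g_{x,z}(\tau)=\mathrm{const}+\sum_{x'\equiv x\ (N),\ x'y'>0}\sgn(y')\,\ee(y'z/N)\,\ee(x'y'\tau/N).
\]
By Lemma \ref{lem:fourier} there is thus a form $E\in M_{1,\mathbb{H}_N}$ with components
\[
E_{x,y}(\tau)=\mathrm{const}+\sum_{(x',y')\equiv(x,y)\ (N),\ x'y'>0}\sgn(y')\,\ee(x'y'\tau/N).
\]
The constant terms of $E$ contribute to $\vartheta_{K_0}:=E\otimes\vartheta_{K_2}$ only at the exponents $q(u)$, and these are not compact. This proves the claim for $K_0$.

Finally, define the $\mu$-component of $\vartheta_K$ as the sum of the components of $\vartheta_{K_0}$ indexed by the cosets $\mu_0\subseteq\mu$. Invariance under $T$ is clear. Invariance under $S$ holds because $|\D_{K_0}|=[K:K_0]^2|\D_K|$, and because $\sum_{\mu_0\subseteq\mu}\ee(-\langle\mu_0,\nu\rangle)$ equals $[K:K_0]\,\ee(-\langle\mu,\nu\rangle)$ for $\nu\in K^{\#}$ and vanishes for all other $\nu\in K_0^{\#}$.
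\end{proof}

\begin{corollary}\label{cor:balanced}
The function $\varepsilon a$ has finite support in each $\Z_p$-lattice. If $\uc(f)=0$ for all $f\in M_{n/2,\D_L}(\sG_0(p))$, then the sum of its values over any self-dual lattice, and over any cell, is zero.
\end{corollary}

\begin{proof}
The intersection of $L^{\#}$ with a $\Z_p$-lattice lies in the dual of some even $\Z$-lattice, which gives the first claim. For $\Lambda\in\cV$ one has $\sum_{v\in\Lambda}\varepsilon(v)a(v)=\uc(\vartheta_{L\cap\Lambda})=0$.

Let $M=\Lambda\cap\Lambda'$ be the intersection of two neighbours. The module $M^{\#}/M$ is the direct sum of the isotropic lines $\Lambda/M$ and $\Lambda'/M$, so $\D_{L\cap M}=\D_L\oplus\mathbb{H}_p$. The coset indexed by $(\beta,0)$ is $\beta\cap M$. By Lemma \ref{lem:fourier}, the component $f_{0,0}$ of $\vartheta_{L\cap M}$ belongs to $M_{n/2,\D_L}(\sG_0(p))$. Hence $\sum_{v\in M}\varepsilon(v)a(v)=\uc(f_{0,0})=0$. By Lemma \ref{lem:cell}, every cell has the form $\Lambda\setminus M$ for such a pair of neighbours.
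\end{proof}

\section{$p$-adic Borcherds products}\label{sec:products}

\subsection{Main theorems}
Throughout this chapter, $V$ and $\uc$ are as in one of the two cases of \S\ref{sec:KM}, and it is assumed that
\[
\uc(f)=0\qquad\mbox{for all } f\in M_{n/2,\D_L}(\sG_0(p)).
\]
The first statement below comprises Theorems 3.17 and 3.22 of \cite{DGL}. The second comprises Theorems 3.18 and 3.23, with the almost simplicity hypothesis removed.

\begin{theorem}\label{thm:one}
In the definite case, $\sD_{\uc}$ is the divisor of an element $\hat J$ of $H^0(\Gamma,\rM^\times/\Z_p^\times)$. In the hyperbolic case, $\widetilde{\sD}_{\uc}$ is the divisor of an element $\hat J$ of $\MS(\rM^\times/\Z_p^\times)^\Gamma$.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that $n\geq5$, or that $n=4$ and $V_p$ is split. Then there are a non-zero integer $N$ and a rigid meromorphic cocycle $J\in H^s(\Gamma,\rM^\times)$ with divisor $N\cdot\sD_{\uc}$. In the definite case one may take $N=p-1$.
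\end{theorem}

Theorem \ref{thm:one} is proved in \S\ref{sec:convergence}, and Theorem \ref{thm:two} in \S\ref{sec:definite} and \S\ref{sec:hyperbolic}.

\subsection{Construction of the products}\label{sec:convergence}

\subsubsection{Convergence}
For a bounded subset $Y\subseteq V_p$, consider the finite product
\[
F_Y(\xi):=\prod_{v\in Y\cap V}\langle\xi,v\rangle^{\varepsilon(v)a(v)}.
\]
By Corollary \ref{cor:balanced}, it is homogeneous of degree zero if $Y$ is a self-dual lattice or a cell. The same then holds for any lattice containing a self-dual one. In these cases $F_Y$ is an element of $\rM^\times$.

\begin{proposition}\label{prop:convergence}
There is a function $F\in\rM^\times$ with divisor $\sum_v\varepsilon(v)a(v)\Delta_{v,p}$ and with the following property. For every $\Z_p$-lattice $M$ there are units $u_k\in\Z_p^\times$ such that $u_kF_{p^{-k}M}$ converges to $F$.
\end{proposition}

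\begin{proof}
Fix $\Lambda\in\cV$, and let $C=C(w)$ be one of its cells, of depth $t$. Write each $v\in C$ as $u_v(w+x_v)$ with $u_v\in\Z_p^\times$ and $x_v\in\Lambda$. As the exponents in $F_C$ add up to zero, $F_C$ is the product of a constant in $\Z_p^\times$ and the function
\[
g_C(\xi):=\prod_{v\in C\cap V}\left(1+\frac{\langle\xi,x_v\rangle}{\langle\xi,w\rangle}\right)^{\varepsilon(v)a(v)}.
\]
The vector $p^tw$ is primitive in $\Lambda$ and satisfies $q(p^tw)\in p^{2t}\Z_p$. By Hensel's lemma it is congruent modulo $p^{2t}\Lambda$ to an isotropic vector. If $t>l$, it follows that $|\langle\xi,w\rangle|\geq p^{t-l}$ on $X_{p,\Lambda}^{\leq l}$. Hence no $\Delta_{v,p}$ with $v\in C$ meets this affinoid, and
\[
|g_C-1|\leq p^{l-t}\qquad\mbox{on } X_{p,\Lambda}^{\leq l}.
\]
The product $F:=F_\Lambda\prod_Cg_C$ therefore converges in any order and has the stated divisor. For large $k$, the lattice $p^{-k}M$ contains $\Lambda$, so that
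\[
F_{p^{-k}M}\in\Z_p^\times\cdot F_\Lambda\prod_{C\subseteq p^{-k}M}g_C.
\]
Since every cell is eventually contained in $p^{-k}M$, the proposition follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:one}}
The group $\Z_p^\times$ is compact, and there are countably many lattices and cusps. A diagonal argument thus gives an infinite set $\Sigma$ of positive integers such that
\[
J_M:=\lim_{k\in\Sigma}F_{p^{-k}M}\ \in\ \Z_p^\times\cdot F
\]
exists for every lattice $M$ and every choice of $\varepsilon$. In the hyperbolic case, regard $J_M$ as a function of $(\ell,\ell')$, equal to $1$ when $\ell=\ell'$. It is a modular symbol because $\varepsilon_{\ell,\ell'}+\varepsilon_{\ell',\ell''}=\varepsilon_{\ell,\ell''}$. In both cases, the corresponding property of the finite products gives
\begin{equation}\label{eq:equivariance}
\gamma J_M=J_{\gamma M}\qquad\mbox{for all }\gamma\in\Gamma.
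\end{equation}
The class $\hat J$ of $J_M$ modulo $\Z_p^\times$ does not depend on $M$. It is therefore $\Gamma$-invariant, and it has the required divisor. \qed

\subsubsection{A recurrence for the constants}
For $j\geq0$ and $(\Lambda,\Lambda')\in\cE$, put
\[
\sigma_j(\Lambda,\Lambda'):=\frac{J_{p^{-j}\Lambda}}{J_{p^{-j}(\Lambda\cap\Lambda')}}=\lim_{k\in\Sigma}F_{p^{-k-j}(\Lambda\setminus\Lambda')}.
\]
This is a $\Gamma$-equivariant function on $\cE$. Its values lie in $\Z_p^\times$ in the definite case and in $\MS(\Z_p^\times)$ in the hyperbolic case. Applying Lemma \ref{lem:shift} to the vectors $p^{k+j}v\in\Omega$, for $v$ in the support of $a$, gives
\[
\sigma_{j+1}(\Lambda,\Lambda')=\prod_{\Lambda''\text{ opposite to }\Lambda'}\sigma_j(\Lambda'',\Lambda),\qquad\mbox{that is,}\qquad\sigma_{j+1}=U\sigma_j.
\]
Given a polynomial $P=\sum_jP_jX^j\in\Z[X]$, define
\[
I_\Lambda:=\prod_j\big(J_{p^{-j}\Lambda}\big)^{P_j}\qquad\mbox{for }\Lambda\in\cV.
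\]
This is a lift of $\hat J^{P(1)}$, and $\gamma I_\Lambda=I_{\gamma\Lambda}$ by \eqref{eq:equivariance}. The value of $(1-R)\sigma_j$ on the edge $(\Lambda,\Lambda')$ is $J_{p^{-j}\Lambda}/J_{p^{-j}\Lambda'}$. Hence
\begin{equation}\label{eq:key}
I_\Lambda/I_{\Lambda'}=\big((1-R)P(U)\sigma_0\big)(\Lambda,\Lambda')\qquad\mbox{for all }(\Lambda,\Lambda')\in\cE.
\end{equation}

\subsection{Proof of Theorem \ref{thm:two} in the definite case}\label{sec:definite}
Let $H$ be the space of real $\Gamma$-invariant functions on $\cE$. It is finite-dimensional by Lemma \ref{lem:graph}. Stabilisers of vertices and edges in $\Gamma$ are finite, and $H$ carries the inner product
\[
(\phi,\psi):=\sum_{e\in\Gamma\backslash\cE}\frac{\phi(e)\psi(e)}{|\Gamma_e|}
=\sum_{\Lambda\in\Gamma\backslash\cV}\frac1{|\Gamma_\Lambda|}\sum_{\Lambda'}\phi(\Lambda,\Lambda')\psi(\Lambda,\Lambda').
\]
The first expression shows that $R$ is symmetric, and the second that $A$ is. Write the characteristic polynomial of $U$ as $(X-1)^dP(X)$ with $P\in\Z[X]$ and $P(1)\neq0$. Lemmas \ref{lem:spectrum} and \ref{lem:linear} give $(1-R)P(U)=0$ on $H$. This is an identity between integer matrices indexed by $\Gamma\backslash\cE$, so it also holds on invariant functions with values in $\Z_p^\times$.

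By \eqref{eq:key} and the connectedness of the neighbour graph, $I_\Lambda$ is independent of $\Lambda$. It is therefore $\Gamma$-invariant. It differs from $J_\Lambda^{P(1)}$ by a constant, so $\gamma J_\Lambda/J_\Lambda\in\Z_p^\times$ is a root of unity for every $\gamma\in\Gamma$. Since $p$ is odd, $J:=J_\Lambda^{p-1}$ is $\Gamma$-invariant. \qed

\begin{remark}
When $V_p$ has Witt index one, the neighbour graph is a tree and harmonic cochains satisfy $R\phi=A\phi=-\phi$. They are fixed by $U$ but not by $R$, so Lemma \ref{lem:linear} fails. In signature $(3,0)$ this reflects the Jacobian of the Mumford curve $\Gamma\backslash X_p$, which is treated in \cite{BDGR} by $p$-adic deformation of theta series.
\end{remark}

\subsection{Proof of Theorem \ref{thm:two} in the hyperbolic case}\label{sec:hyperbolic}
The same argument applies, except that an inner product is only available modulo boundary symbols. The boundary term that remains is absorbed into the cocycle.

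\subsubsection{Periods}
For an abelian group $B$, let $\cF(B)$ be the group of $\Gamma$-equivariant functions $\phi\colon\cE\to\MS(B)$. Let $\cF_0(B)$ be the subgroup of those of the form
\[
\phi(e)(\ell,\ell')=b(e;\ell')-b(e;\ell),
\]
with $b$ a $\Gamma$-invariant function on $\cE\times Q(\Q)$. Both groups are stable under $R$ and $A$. The \emph{periods} of $\phi$ are the elements $\phi(e)(\ell,\gamma\ell)$ with $\gamma\in\Gamma_e$. They vanish if and only if $\phi\in\cF_0(B)$. Indeed, if they vanish, one can fix a cusp $\ell_0$, put $b(e;\ell)=\phi(e)(\ell_0,\ell)$ for one edge $e$ in each orbit, and extend by invariance.

The stabilisers $\Gamma_e$ are arithmetic groups. By reduction theory \cite{Borel}, each is finitely generated and has finitely many orbits of cusps. Moreover, it acts cocompactly on the complement of any invariant family of open horoballs based at the cusps. In particular $\cF(B)=\Hom(\mathcal{C},B)$, where $\mathcal{C}$ is the finitely generated group of coinvariants of $\Z[\cE]\otimes\Z[Q(\Q)]_0$ and the subscript denotes degree zero. So $\cF(\R)$ is finite-dimensional, and the characteristic polynomial of $U$ on it has integer coefficients.

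\begin{lemma}\label{lem:hilbert}
The space $H=\cF(\R)/\cF_0(\R)$ has an inner product for which $R$ and $A$ are symmetric.
\end{lemma}

\begin{proof}
Let $\cZ$ be the space of smooth, closed, $\Gamma$-invariant one-forms $\alpha=(\alpha_e)$ on $\cE\times X_\infty$ with compact support modulo $\Gamma$. Give it the $L^2$ inner product over $\Gamma\backslash(\cE\times X_\infty)$. The operators $R$ and $A$ act on $\cZ$ through the variable $e$, and are bounded and symmetric as in \S\ref{sec:definite}. A primitive $h_e$ of $\alpha_e$ is constant on a horoball at each cusp. The rule $\phi(e)(\ell,\ell')=h_e(\ell')-h_e(\ell)$ thus defines a map $\cZ\to\cF(\R)$, which commutes with $R$ and $A$.

This map is surjective. For one edge $e$ in each orbit, cover $X_\infty$ by a locally finite $\Gamma_e$-invariant family of large horoballs, one at each cusp. Let $(\eta_\ell)$ be a subordinate $\Gamma_e$-equivariant partition of unity. A small horoball at $\ell$ meets no member of the family based at another cusp, so $\eta_\ell=1$ on it. The functions $h_e=\sum_\ell\phi(e)(\ell_0,\ell)\,\eta_\ell$ then give a preimage of $\phi$.

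The period attached to $\gamma\in\Gamma_e$ equals $h_e(\gamma x)-h_e(x)$ for every $x\in X_\infty$. It is thus the difference between the averages of $h_e$ over a ball and over its translate by $\gamma$. The Poincar\'e inequality on a larger ball bounds this by a constant times $\|\alpha\|$. Since the periods span the dual of $H$, the surjection $\cZ\to H$ extends continuously to the Hilbert completion of $\cZ$. The kernel of this extension is stable under $R$ and $A$. Its orthogonal complement is therefore stable too, and maps isomorphically onto $H$.
\end{proof}

\begin{corollary}\label{cor:boundary}
There is a polynomial $P\in\Z[X]$ with $P(1)\neq0$ such that $(1-R)P(U)\sigma_0$ belongs to $\cF_0(\Z_p^\times)$.
\end{corollary}

\begin{proof}
Remove all factors $X-1$ from the characteristic polynomial of $U$ on $\cF(\R)$, and call the result $P$. By Lemmas \ref{lem:spectrum}, \ref{lem:linear} and \ref{lem:hilbert}, the operator $(1-R)P(U)$ maps $\cF(\R)$ into $\cF_0(\R)$. The periods of $(1-R)P(U)\sigma_0$ are therefore killed by every group homomorphism $\Z_p^\times\to\R$. So they are roots of unity, and it suffices to replace $P$ by $(p-1)P$.
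\end{proof}

\subsubsection{Closed paths}
Since $V$ is indefinite, its spin group has strong approximation with respect to the infinite place \cite[Theorem 7.12]{PR}. The closure of $\Gamma$ in $\SO(V_p)$ therefore contains the kernel of the spinor norm.

\begin{lemma}\label{lem:loops}
Let $b\colon\cE\to\Z_p^\times$ satisfy $Rb=b^{-1}$. Suppose that the product of $b$ along any closed path is unchanged when the path is translated by an element of $\Gamma$. Then the product of $b^2$ along any closed path is $1$.
\end{lemma}

\begin{proof}
First, every edge $(\Lambda,\Lambda')$ is descending in one of its two directions. If $(\Lambda',\Lambda)$ is not descending, then $\Lambda\cap\Lambda_0\subseteq\Lambda'$, and dually $\Lambda'\subseteq\Lambda+\Lambda_0$. So any $w\in\Lambda'\setminus\Lambda$ is congruent modulo $\Lambda$ to a vector of $\Lambda_0$, and this vector lies in $C(w)=\Lambda'\setminus\Lambda$.

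It thus suffices to show that $b^2$ has the same product along all descending paths from a vertex $\Lambda$ to $\Lambda_0$. Argue by induction on $[\Lambda_0:\Lambda\cap\Lambda_0]$. Two paths with the same first step are covered by the induction hypothesis. So let the first steps be distinct neighbours $\Lambda_i=\Lambda[w_i]$, with $w_i\in\Lambda_0$ for $i=1,2$.

The vectors $pw_1,pw_2\in\Lambda$ are independent modulo $p$, and their Gram matrix vanishes modulo $p^2$. By Hensel's lemma they are congruent modulo $p^2\Lambda$ to a basis $e_1,e_2$ of a totally isotropic plane. Complete these to hyperbolic pairs $(e_i,f_i)$, so that
\[
\Lambda=(\Z_pe_1+\Z_pf_1)\perp(\Z_pe_2+\Z_pf_2)\perp\Lambda^\circ.
\]
Then $\Lambda_i$ arises from $\Lambda$ on replacing $(e_i,f_i)$ by $(p^{-1}e_i,pf_i)$. Making both replacements gives a common neighbour $\Lambda_3$ of $\Lambda_1$ and $\Lambda_2$ which contains $w_1$ and $w_2$. The edges $(\Lambda_i,\Lambda_3)$ are descending. By induction, both paths may be assumed to pass through $\Lambda_3$ and to agree from there on.

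It remains to treat the square $(\Lambda,\Lambda_1,\Lambda_3,\Lambda_2)$. Consider the isometry that is trivial on $\Lambda^\circ$ and sends $(e_1,e_2,f_1,f_2)$ to $(e_2,-e_1,f_2,-f_1)$. It fixes $\Lambda$ and $\Lambda_3$ and exchanges $\Lambda_1$ and $\Lambda_2$. It lies in a copy of the perfect group $\SL_2(\Q_p)$, so it has trivial spinor norm. Some element of $\Gamma$ therefore has the same effect on the four lattices, and reverses the square. The product of $b$ around the square is thus equal to its own inverse.
\end{proof}

\subsubsection{The cocycle}
Take $P$ as in Corollary \ref{cor:boundary}. By \eqref{eq:key} there is a $\Gamma$-invariant function $b_0\colon\cE\times Q(\Q)\to\Z_p^\times$ such that
\[
\frac{I_\Lambda(\ell,\ell')}{I_{\Lambda'}(\ell,\ell')}=\frac{b_0(e;\ell')}{b_0(e;\ell)}\qquad\mbox{for } e=(\Lambda,\Lambda').
\]
The function $b_1=b_0/Rb_0$ satisfies $Rb_1=b_1^{-1}$, and it satisfies the same relation with $I^2$ in place of $I$. The left-hand side telescopes, so the product of $b_1(\,\cdot\,;\ell)$ along a closed path does not depend on $\ell$. It is therefore unchanged when the path is translated by $\Gamma$.

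By Lemma \ref{lem:loops}, the product $b(\Lambda,\Lambda';\ell)$ of $b_1(\,\cdot\,;\ell)^2$ along a path from $\Lambda$ to $\Lambda'$ depends only on the endpoints. The function $b$ is $\Gamma$-invariant, and for all $\Lambda,\Lambda'\in\cV$ it satisfies
\begin{equation}\label{eq:b}
\frac{I_\Lambda(\ell,\ell')^4}{I_{\Lambda'}(\ell,\ell')^4}=\frac{b(\Lambda,\Lambda';\ell')}{b(\Lambda,\Lambda';\ell)}.
\end{equation}
For $z=(\Lambda,\ell)$ and $z'=(\Lambda',\ell')$ in $\cV\times Q(\Q)$, put
\[
\Psi(z,z'):=I_\Lambda(\ell,\ell')^4\,b(\Lambda',\Lambda;\ell')\in\rM^\times.
\]
The function $\Psi$ is $\Gamma$-equivariant. By \eqref{eq:b},
\[
\Psi(z,z')\Psi(z',z'')=I_\Lambda(\ell,\ell')^4I_\Lambda(\ell',\ell'')^4\,b(\Lambda',\Lambda;\ell'')\,b(\Lambda'',\Lambda';\ell'')=\Psi(z,z'').
\]
Hence $J(\gamma):=\Psi(z,\gamma z)$ is a one-cocycle with values in $\rM^\times$. Its divisor is the cocycle $\gamma\mapsto4P(1)\cdot D(\ell,\gamma\ell)$.

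Finally, $\gamma\mapsto D(\ell,\gamma\ell)$ represents $\sD_{\uc}$. For $x\in X_\infty$ as in \S\ref{sec:KM}, one has
\[
D(x,\gamma x)=D(\ell,\gamma\ell)+D(x,\ell)-\gamma D(x,\ell),
\]
so it is enough to see that $D(x,\ell)$ is locally finite. The cusps are dense in the boundary of $X_\infty$, so $x$ lies in the convex hull of finitely many cusps $\ell_i$. A hyperplane separating $x$ from $\ell$ separates some $\ell_i$ from $\ell$. Every term of $D(x,\ell)$ thus occurs in one of the sums $D(\ell_i,\ell)$, and these are locally finite by the proof of Proposition \ref{prop:convergence}. This proves Theorem \ref{thm:two} with $N=4P(1)$. \qed

\end{document}
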